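\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dimH}{\dim_{\mathcal H}}
\DeclareMathOperator{\crit}{Crit}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\FS}{FS}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\renewcommand{\thetheoremintro}{\Alph{theoremintro}}
\newtheorem{corollaryintro}[theoremintro]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The Sard threshold in infinite dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

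\begin{abstract}
Sard's theorem fails for polynomial maps from a Hilbert space to $\R^m$. Lerario, Rizzi and Tiberio recovered it on compact sets whose Kolmogorov widths decay like $q^{-n}$, for $q$ above a non-explicit constant depending on the degree and on $m$. We show that one absolute constant suffices, and that the map need not be polynomial. On such sets Sard's theorem holds for every real--analytic or Gevrey map on a Banach space as soon as $q>1.3212$, while it can fail for $q\le 1.3195$. For cubic and quartic maps we find the exact thresholds, $2^{1/3}$ and $3^{1/4}$, and the sharp bound on the dimension of the critical values. We also settle the question raised by the same authors for quadratic maps: they all have the Sard property if and only if $m\le 2$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{The Sard property on compact sets}
A smooth map between Euclidean spaces has a null set of critical values. Smale's extension of this theorem \cite{Sma} needs a Fredholm differential, so it says nothing about maps from an infinite-dimensional space to $\R^m$. For such maps the conclusion can be false: the critical values of Kupka's cubic polynomial on $\ell^2$ fill an interval \cite{Kup}. Yomdin \cite{Yom,YC} proved a positive result for real-valued functions that are approximated fast enough by polynomials in finitely many variables.

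Lerario, Rizzi and Tiberio \cite{LRT} treated maps with values in $\R^m$, and expressed the hypothesis through the set on which critical points are sought. For a compact subset $K$ of a Banach space $X$, let
\[
\Omega_n(K):=\inf_{\dim E\le n}\ \sup_{x\in K}\dist(x,E),\qquad \omega(K):=\limsup_{n\to\infty}\Omega_n(K)^{1/n},
\]
where $E$ ranges over linear subspaces of $X$. They work with the class $\mathscr P_d^m(H)$ of polynomial maps of degree at most $d$ from a Hilbert space $H$ to $\R^m$, whose differential is locally Lipschitz and weakly continuous. By \cite[Thms.\ A and F]{LRT} there is a threshold $\omega_0(d,m)>0$ such that all these maps have the Sard property on $K$ when $\omega(K)<\omega_0(d,m)$, and this fails above the threshold. Their lower bound for $\omega_0$ comes from semialgebraic geometry, is not explicit, and depends on $d$ and $m$. Variants of Kupka's example give $\omega_0(d,m)\le (d-1)^{-1/d}$ for $d\geq3$.

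We locate this threshold. It stays away from zero as $d$ and $m$ grow, and the theorem holds in a class that contains much more than polynomials.

\begin{definition}\label{def:S}
Let $U$ be open in a Banach space. A $C^\infty$ map $f:U\to\R^m$ belongs to $\mathscr S^m(U)$ if every point has a neighbourhood $V$ such that
\[
\sup_{x\in V}\|D^k_xf\|\le e^{o(k^2)}\qquad\text{as }k\to\infty .
\]
\end{definition}

Continuous polynomials, real--analytic maps and Gevrey maps of any order are in this class. Set
\[
\kappa_d:=\frac{\log(d-1)}{d}\quad (d=2,3,4),\qquad
\kappa_\infty:=\max_{x>1}\frac{\log(x-1)}{x}=0.27846\ldots
\]
The number $q=e^{\kappa_\infty}=1.3211\ldots$ is the solution of $q\log q=1/e$. We write $\crit_\nu(f)$ for the set where $Df$ has rank at most $\nu$, $\crit(f)=\crit_{m-1}(f)$, and $\mu$ for the Lebesgue measure.

\begin{theoremintro}[Sard with a universal constant]\label{thm:A}
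Let $U$ be open in a Banach space, let $f\in\mathscr S^m(U)$, and let $K\subset U$ be compact with $\omega(K)\le q^{-1}$. Put $\kappa=\kappa_d$ if $f$ is a polynomial map of degree at most $d\in\{2,3,4\}$, and $\kappa=\kappa_\infty$ otherwise. If $q>e^\kappa$, then for all $\nu\le m-1$
\[
\dimH f\big(\crit_\nu(f)\cap K\big)\le \nu+\frac{\kappa}{\log q}.
\]
In particular $\mu\big(f(\crit(f)\cap K)\big)=0$.
\end{theoremintro}

To see how sharp this is, we use the examples of \cite[Thm.\ B]{LRT}, slightly modified so as to include the endpoint.

\begin{theoremintro}[Counterexamples]\label{thm:B}
Let $d\ge3$, $q>1$ and $\nu\le m-1$. There are $f\in\mathscr P_d^m(\ell^2)$ and a compact set $K\subset\crit_\nu(f)$ with $\omega(K)\le q^{-1}$ and
\[
\dimH f(K)\ge\nu+\min\Big\{1,\frac{\log(d-1)}{d\log q}\Big\}.
\]
If $\nu=m-1$ and $q\le(d-1)^{1/d}$, then $f(K)$ has non-empty interior.
\end{theoremintro}

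So the dimension bound of Theorem \ref{thm:A} is attained for $d=3,4$. In the general case $\kappa_\infty$ cannot be replaced by any number below $\frac15\log 4=0.27725\ldots$ Together the two theorems give the following.

\begin{corollaryintro}[The Sard threshold]\label{cor:C}
For every $m\ge1$,
\[
\omega_0(2,m)=1,\qquad \omega_0(3,m)=2^{-1/3},\qquad \omega_0(4,m)=3^{-1/4},
\]
and for all $d\ge5$
\[
0.7569<e^{-\kappa_\infty}\le\omega_0(d,m)\le4^{-1/5}<0.7579 .
\]
The last bounds also hold for the threshold of real--analytic maps, and for that of $\mathscr S^m$.
\end{corollaryintro}

\begin{remark}
The estimates in \cite{LRT} concern the entropy dimension, and ours the Hausdorff dimension. Our proof compares many scales and finds one good scale, so it does not give the entropy version.
\end{remark}

\subsection{Quadratic maps}
Kupka's construction needs degree three. In the remark following \cite[Thm.\ B]{LRT}, the authors expect that every quadratic map has the Sard property on the whole Hilbert space. The answer depends on $m$.

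\begin{theoremintro}[Quadratic maps]\label{thm:D}
If $m\le2$, then $\mu\big(f(\crit(f))\big)=0$ for every Hilbert space $H$ and every $f\in\mathscr P_2^m(H)$. If $m\ge3$, there are $f\in\mathscr P_2^m(\ell^2)$ and a compact set $K\subset\crit(f)$ such that $f(K)$ has non-empty interior.
\end{theoremintro}

\subsection{Almost-critical values in many variables}
As in \cite{Yom,LRT}, we first approximate $f$ by a polynomial $P$ in finitely many variables. Variations and definable choices lose an exponential factor in the number of variables, and that factor is what we want to compute. We replace them with a complex-analytic argument (Theorem \ref{thm:finite}), whose outline is as follows.

Impose generic linear combinations of the equations $\nabla P=0$ one at a time. Suppose that after $j$ of them the gradient has size $q^{-xj}$ on the relevant part of the resulting variety. We show that the next equation multiplies the effective degree of that part by at most $x-1$. If $x$ does not depend on $j$, this leaves $(x-1)^j$ critical values at precision $q^{-xj}$, which explains $\kappa_\infty$.

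The bound $x-1$ is proved with interpolation determinants, a method due to Laurent \cite{Lau} and Bombieri--Pila \cite{BP}. We use families of polynomials that are triangular for a lexicographic order, as in the work of Zaharjuta \cite{Zak} and Witt Nystr\"om \cite{WN} on Chebyshev constants. The averages needed to divide by the successive equations are supplied by Brownian motion on the varieties. The same Brownian motion turns many critical values into large volume, through the heat kernel comparison of Cheng--Li--Yau \cite{CLY}.

\subsection{Applications to Endpoint maps of Carnot groups}
The motivation of \cite{LRT} was the sub-Riemannian Sard conjecture. It has recently been disproved for smooth distributions \cite{LRT2}, and for equiregular ones \cite{WZ}, by embedding Kupka's mechanism in an Endpoint map. For a Carnot group of step $s$, rank $k$ and dimension $m$, the Endpoint map $\mathcal E$ belongs to $\mathscr P_s^m(L^2([0,1],\R^k))$ by \cite[Prop.\ H]{LRT}. Theorem \ref{thm:A} therefore gives a criterion that does not depend on the group.

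\begin{corollaryintro}[Sard criterion for Endpoint maps]\label{cor:E}
For every Carnot group and every compact set of controls $K$ with $\omega(K)\le0.7569$, the set $\mathcal E\big(\crit(\mathcal E)\cap\operatorname{span}K\big)$ has measure zero.
\end{corollaryintro}

Indeed, $\operatorname{span}K$ is covered by the integer multiples of the closed balanced convex hull of $K$. These are compact sets with the same value of $\omega$.

\subsection{Closing thoughts}
We have not determined the exact threshold for $d\ge5$. The remaining gap has a simple origin. The function $\log(x-1)/x$ is largest at $x=4.59\ldots$, whereas the examples realize only integer values of $x$. We expect that $4^{-1/5}$ is the true value, but our determinant estimate does not detect integrality.

\section{Table of notations}

\begin{center}
\begin{tabular}{ll}
$\Omega_n(K)$, $\omega(K)$ & Kolmogorov widths and their exponential rate\\
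$\mathscr S^m(U)$ & maps with derivatives of size $e^{o(k^2)}$, Definition \ref{def:S}\\
$\dimH$, $\mu$ & Hausdorff dimension, Lebesgue measure\\
$\|h\|_w$ & weighted norm of a polynomial, Section \ref{sec:statement}\\
$\vol$, $\FS$ & Euclidean and Fubini--Study volume on a variety, Section \ref{sec:BM}\\
$Z_j$, $Y_j$, $b_k$ & random flag and marked points of the path, Section \ref{sec:flag}
\end{tabular}
\end{center}

\section{Quantitative estimates for almost-critical values}

\subsection{The finite-dimensional statement}\label{sec:statement}
Given positive weights $w_1,\dots,w_N$ and a polynomial $h=\sum c_\alpha\zeta^\alpha$ on $\C^N$, set
\[
\|h\|_w:=\sum_\alpha|c_\alpha|e^{\langle w,\alpha\rangle}.
\]
This norm is submultiplicative, and it bounds $|h|$ on the polydisc $\{|\zeta_i|\le e^{w_i}\}$.

\begin{theorem}\label{thm:finite}
Fix $a,s>0$. For large $n$, let $\gamma=e^{-an/2}$ and $w_k=\max\{ak,\rho\}$, where $\rho=\rho_n$ satisfies $\log n=o(\rho)$ and $\rho=o(n)$. Assume that for every large $n$ there are
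\begin{enumerate}
\item a polynomial $P$ on $\C^n$ of degree at most $n$, with $\|P\|_w\le e^{o(n)}$;
\item a finitely supported probability measure $\sigma$ on $\{y: |y|\le\sqrt n,\ |\nabla P(y)|\le\gamma\}$, such that
\begin{equation}\label{eq:frostman}
\sigma\{|P-z|\le t\}\le e^{o(n)}t^s\qquad\forall\,z\in\C,\ t\ge\gamma .
\end{equation}
\end{enumerate}
Then $as\le\kappa_\infty$. Suppose in addition that, for fixed $m_0\ge0$ and $d\in\{2,3,4\}$, $P$ has degree at most $1$ in the first $m_0$ variables and at most $d$ in the others. Then $as\le\kappa_d$.
\end{theorem}

The rest of this section is devoted to its proof.

\subsection{Two lemmas on polynomials}

\begin{lemma}[Interpolation determinants]\label{lem:det}
Let $\mathbb D=\{|\zeta_i|\le R'\}\subset\C^N$, and assume that $v_i:=w_i-\log R'>0$ for all $i$. Fix $u_1,\dots,u_N>0$, $\varepsilon\ge0$, $c>0$ and $M\in\N$. Suppose that for every large $T$ there is a totally ordered family of polynomials
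\[
h_{\alpha,l},\qquad \alpha\in\N^N,\quad\langle u,\alpha\rangle\le T,\quad1\le l\le M,
\]
of degree $O(T)$ and with $\|h_{\alpha,l}\|_w=O(1)$, such that
\[
\sup_{\mathbb D}|h|\ge c\,e^{-\langle u,\alpha\rangle-\varepsilon T}
\]
whenever $h$ is the sum of $h_{\alpha,l}$ and a linear combination of later members. Then
\[
M\le(1+2\varepsilon)^N\prod_{i=1}^N\frac{u_i}{v_i}.
\]
\end{lemma}

\begin{proof}
Here all asymptotics are for $T\to\infty$. Consider the Hilbert norms
\[
|h|_0^2=\sum|c_\alpha|^2(R')^{2|\alpha|},\qquad |h|_1^2=\sum|c_\alpha|^2e^{2\langle w,\alpha\rangle}\le\|h\|_w^2 .
\]
The family has $D\sim MT^N/(N!\prod u_i)$ members, and the mean of $\langle u,\alpha\rangle$ over it is asymptotic to $\frac{N}{N+1}T$. Let $V$ be the $|\cdot|_0$-volume of the parallelepiped that it spans. This is the product of the distances of each member from the span of the later ones. In degree $O(T)$ we have $\sup_{\mathbb D}|h|\le O(T^{N/2})|h|_0$, hence
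\[
\log V\ge-DT\Big(\frac N{N+1}+\varepsilon+o(1)\Big).
\]
On the other hand, the identity map from $|\cdot|_1$ to $|\cdot|_0$ has singular values $e^{-\langle v,\alpha\rangle}$. By Hadamard's inequality, $V$ is at most $e^{O(D)}$ times the product of the $D$ largest of them. Define $T'$ by $(T')^N/\prod v_i=MT^N/\prod u_i$. The same lattice point count gives
\[
\log V\le-DT'\Big(\frac N{N+1}+o(1)\Big).
\]
The ratio $T'/T$ is constant, so it is at most $1+2\varepsilon$.
\end{proof}

\begin{lemma}[Monic polynomials on a set of positive measure]\label{lem:remez}
Let $R\ge1$, and let $\Omega\subset\{|c|\le R\}\subset\C^p$ have measure $\mu(\Omega)>0$. There are $u'_1,\dots,u'_p\ge0$ with
\[
\sum_iu_i'=p\log(2\pi R^2)-\log\mu(\Omega)
\]
such that $\sup_\Omega|Q|\ge e^{-\langle u',\alpha\rangle}$ for every polynomial $Q$ with leading term $c^\alpha$. The order is lexicographic, with $c_p$ the most significant variable.
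\end{lemma}

\begin{proof}
Let $c$ be uniformly distributed in $\Omega$, and let $\varrho_i$ be the conditional density of $c_i$ given $c_{<i}=(c_1,\dots,c_{i-1})$. Put $u_i'=\E\log\varrho_i+\log(2\pi R^2)$. These numbers are non-negative because $\varrho_i$ is supported in a disc of radius $R$, and their sum is as stated. For any $z\in\C$, Jensen's inequality gives
\[
\E\big[-\log|c_i-z|\,\big|\,c_{<i}\big]\le\E[\log\varrho_i\,|\,c_{<i}]+\log\int_{|t|\le R}\frac{d\mu(t)}{|t-z|}
\le\E[\log\varrho_i\,|\,c_{<i}]+\log(2\pi R).
\]
Factor $Q$ as a polynomial in $c_p$, with leading coefficient $Q'(c_{<p})$. We obtain $\E\log|Q|\ge\E\log|Q'|-\alpha_pu_p'$. Iterating, $\E\log|Q|\ge-\langle u',\alpha\rangle$.
\end{proof}

\subsection{Brownian motion on affine varieties}\label{sec:BM}
Let $Z\subset\C^N$ be a smooth connected algebraic subvariety of dimension $p\geq 1$, with the induced Euclidean metric and volume $\vol$. Let $\FS$ be the measure on $Z$ given by the $p$-th power of the Fubini--Study form, normalized so that $\FS(Z)=\deg Z$. Diagonalizing this form on a tangent space gives
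\begin{equation}\label{eq:FS}
\FS\ \ge\ p!\,\pi^{-p}(1+|\zeta|^2)^{-p-1}\vol .
\end{equation}
We use Crofton's formula for the unitarily invariant measure on the Grassmannian of projective space. In affine coordinates it reads
\begin{equation}\label{eq:crofton}
\FS(B)=\E_W\int_W\#\{\zeta\in B:\Pi_W\zeta=c\}\ \frac{N!}{(N-p)!\,\pi^p}\,\frac{d\mu(c)}{(1+|c|^2)^{N+1}},
\end{equation}
where $B\subset Z$ is Borel and $\Pi_W$ is the orthogonal projection on a uniformly random $p$-dimensional complex subspace $W$.

By Brownian motion on $Z$ we mean the diffusion $\zeta_t$ generated by the Laplace--Beltrami operator $\Delta$. Since $\Delta|\zeta|^2=4p$, it does not explode and $|\zeta_t|^2-4pt$ is a martingale. Polynomials are martingales. If $h$ is a polynomial or a vector of polynomials, then $\log|h|$ is a submartingale. Optional stopping applies to these processes at the times used below, since these times have finite moments of all orders.

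\begin{lemma}\label{lem:heat}
Let $p_t$ be the heat kernel of $Z$.
\begin{enumerate}
\item We have $p_t\le(4\pi t)^{-p}$. If $t\ge N(1+|x|^2)$, then $p_t(x,\cdot)\vol\le C(1+|\zeta|^2)\FS$, with an absolute constant $C$.
\item Let $g$ be a polynomial whose differential on $Z$ does not vanish along $Z'=Z\cap\{g=0\}$. Let $\mathsf e$ be an independent exponential time of mean one, and let $\mathsf r=\int_0^\infty e^{-t}p_t\,dt$ be the density of $\zeta_{\mathsf e}$. Then for $\zeta\in Z\setminus Z'$
\[
2\pi\int_{Z'}\mathsf r(x,\zeta)\,d\vol_{Z'}(x)\le\E_\zeta\log|g(\zeta_{\mathsf e})|-\log|g(\zeta)| .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Since $Z$ is minimal, $p_t(x,\zeta)\le(4\pi t)^{-p}e^{-|\zeta-x|^2/4t}$ by \cite{CLY}. Indeed, applying $\partial_t-\Delta$ to the right-hand side multiplies it by $|(\zeta-x)^\perp|^2/4t^2\ge0$. If $t\ge N(1+|x|^2)$, then $|\zeta-x|^2\ge(1-\frac1N)(1+|\zeta|^2)-t$. Also $(4\pi t)^{-p}e^{-D/4t}\le p!(\pi D)^{-p}$ for all $D,t>0$. Now (1) follows from \eqref{eq:FS}.

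For (2), let $u_\varepsilon=\frac12\log(|g|^2+\varepsilon)$. Dynkin's formula gives
\[
\E_\zeta u_\varepsilon(\zeta_{\mathsf e})-u_\varepsilon(\zeta)=\int_Z\mathsf r(\zeta,\cdot)\,\Delta u_\varepsilon\,d\vol .
\]
As $\varepsilon\to0$, the positive measures $\Delta u_\varepsilon\vol$ converge weakly to $2\pi\vol_{Z'}$, by the Poincar\'e--Lelong formula. The kernel $\mathsf r$ is symmetric and lower semicontinuous, so we may pass to the limit.
\end{proof}

\subsection{A random flag of varieties}\label{sec:flag}
We now work under the hypotheses of Theorem \ref{thm:finite}. Fix an integer $A\ge2$. All asymptotics are for $n\to\infty$ with $A$ fixed. Set
\[
J=\lfloor n/4A\rfloor,\qquad r=AJ,\qquad N=n+r,\qquad R=n^{10A+10},
\]
and
\[
F:=(\partial_1P,\dots,\partial_nP,\gamma),\qquad\psi:=-\log|F|\le\Lambda:=an/2 .
\]
For $k\le n$ we have $\|F_k\|_w\le ne^{-w_k}\|P\|_w\le e^{-ak+o(n)}$.

We add $r$ variables $\eta_i$, each of weight $an/4$, and write $\zeta=(y,\eta)\in\C^N$. Let $H_1,\dots,H_r$ be independent standard complex Gaussian vectors in $\C^{n+1}$. Define
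\[
g_i(y,\eta):=H_i\cdot F(y)-\gamma\eta_i,\qquad Z_j:=\{g_1=\dots=g_j=0\}.
\]
Thus $\C^N=Z_0\supset\dots\supset Z_r$. Each $Z_j$ is a graph, hence smooth, and depends only on $H_1,\dots,H_j$. Its degree is at most $n^r$.

Call $H=(H_i)$ \emph{regular} if $|H_i|\le n$ for all $i$, and all the matrices $(H_{ik})_{i,k\le j}$, $j\le r$, have inverses of norm at most $n^3$. This has probability $1-o(1)$, because the distance of a row from the span of the others is the modulus of a standard complex Gaussian. For regular $H$, subtract from $g_i$ the combination of $g_1,\dots,g_{i-1}$ that eliminates $F_1,\dots,F_{i-1}$. We obtain polynomials $G_i$ with
\begin{equation}\label{eq:G}
G_i=g_i\ \text{ on }Z_{i-1},\qquad\|G_i\|_w\le e^{-ai+o(n)} .
\end{equation}
Similarly, solving the equations of $Z_j$ for $F_1,\dots,F_j$ shows that
\begin{equation}\label{eq:level}
\psi\ge aj-o(n)\qquad\text{on }Z_j\cap\{|\zeta|\le R\}.
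\end{equation}

Next we define a continuous random path $\zeta_t$. Choose $y$ with law $\sigma$, and let $\zeta_0$ be the point of $Z_r$ above $y$. Since $|F(y)|\le\sqrt2\gamma$, we have $|\zeta_0|^2\le n+2\sum|H_i|^2$. For $j=r,r-1,\dots,0$, in this order, continue the path with the following runs of Brownian motion on $Z_j$.
\begin{itemize}
\item If $j<r$, make a \emph{short run}, of independent exponential duration with mean one. Call its endpoint $Y_j$.
\item Then, if $j=kJ$ with $k\ge1$, make a \emph{long run}, of duration $T_k=n^{10(A-k+1)}$. It ends at a time $\tau_k$, at a point $b_k$.
\end{itemize}
Along the whole path, $\psi$ is a supermartingale. Let $x_k^{\rm in}$ be the initial point of the long run on $Z_{kJ}$. The formula for $\E|\zeta_t|^2$ and Doob's inequality give
\begin{equation}\label{eq:radius}
\Prob\big(\sup_t|\zeta_t|>R\big)\le n^{-10},\qquad\Prob\big(N(1+|x_k^{\rm in}|^2)>T_k\big)\le n^{-1}.
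\end{equation}
These bounds hold for the joint law, and also conditionally on any regular $H$.

We need to know that at $Y_{i-1}$ the single equation $g_i$ is typically as large as the whole vector $F$. This is not immediate, because the short run ending at $Y_{i-1}$ starts on $\{g_i=0\}$.

\begin{lemma}\label{lem:defect}
Let $\delta_i:=\log^+\big(|F|/|g_i|\big)(Y_{i-1})$. Then $\E\sum_{i=1}^r\delta_i=O(n\log n)$.
\end{lemma}

\begin{proof}
Let $\zeta^{(j)}$ be the position after all the runs on $Z_j$. Define a measure on $Z_j$ by
\[
\nu_j(S)=\E\Big[1_S(\zeta^{(j)})\prod_{i>j}e^{\delta_i}1_{|Y_{i-1}|\le R}\ \Big|\ H_1,\dots,H_j\Big].
\]
We claim that $\nu_j\le n^{2(r-j)}\vol$. For $j=r$ this is Lemma \ref{lem:heat}(1). Assume it for $j=i$, and apply Lemma \ref{lem:heat}(2) to the short run on $Z_{i-1}$. At a point $\zeta$ with $|\zeta|\le R$, the resulting density is at most
\[
n^{2(r-i)}\big(O(n\log n)+\log(1+|H_i|)-\log|g_i(\zeta)|\big).
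\]
Here we used that $g_i$ has degree at most $n$, and that the sum of the moduli of its coefficients is at most $e^{o(n)}(1+|H_i|)$.

Multiply by $\max\{1,|F|/|g_i|\}(\zeta)$ and average over $H_i$, which is independent of $Z_{i-1}$. For fixed $\zeta$, the ratio $g_i/|F|$ is a complex Gaussian of variance one, so $|F|/|g_i|$ has a bounded moment of order $3/2$. Moreover $-\log|g_i|\le\Lambda+\log(|F|/|g_i|)$. The average is thus at most $n^{2(r-i)}O(n\log n)$. A long run preserves an upper bound on the density, since the heat kernel is symmetric. This proves the claim.

The measure $\nu_0$ is supported in the ball of radius $R$, so its mass is $e^{O(n\log n)}$. Hence the event $\mathcal G=\{\sup_t|\zeta_t|\le R\}$ satisfies $\E[e^{\sum\delta_i}1_{\mathcal G}]\le e^{O(n\log n)}$, and therefore $\E[1_{\mathcal G}\sum\delta_i]=O(n\log n)$.

The variety $Z_{i-1}$ is a Riemannian product with the $\eta_i$-plane as a factor. During the short run on it, $\eta_i$ is therefore an independent planar Brownian motion. Conditioning on the duration and on the other coordinates, we see that $\log^+(\gamma/|g_i(Y_{i-1})|)$ has a bounded second moment. Since $\log(|F|/\gamma)\le O(n)\log(2+|\zeta|)$, we get $\E\delta_i^2=O(n^3)$. By \eqref{eq:radius} and Cauchy--Schwarz, the complement of $\mathcal G$ contributes $o(1)$.
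\end{proof}

From now on we fix a regular $H$ for which
\begin{equation}\label{eq:defect}
\E\Big[\sum_i\delta_i\ \Big|\ H\Big]\le n^{5/4},
\end{equation}
and all probabilities are conditional on $H$. For $b\in Z_{kJ}$, we write $\Prob_b$ and $\E_b$ for the law of the path after time $\tau_k$, started at $b$.

\subsection{The volume estimate}

\begin{proposition}\label{prop:volume}
Let $j=kJ$ with $1\le k\le A$, and let $B\subset Z_j\cap\{|\zeta|\le R\}$ be a Borel set. Let $L_1,\dots,L_j$ be numbers such that
\[
-\E_b\log|g_i(Y_{i-1})|\le L_i\qquad\forall\,b\in B,\ i\le j .
\]
Then
\[
\FS(B)\le e^{o(n)}\prod_{i=1}^j\max\Big\{1,\frac{L_i-ai+o(n)}{ai}\Big\},
\]
where the terms $o(n)$ do not depend on $B$, $i$ or the numbers $L_i$.
\end{proposition}

\begin{proof}
We may assume $\FS(B)\ge2$. Put $M=\lceil\FS(B)/2\rceil$ and $p=N-j$. Let $\bar w_1\le\dots\le\bar w_N$ be the weights of all the variables in increasing order. Note that $\bar w_i\ge\min\{ai,an/4\}$.

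\textbf{Step 1} (slices). Almost every affine subspace of codimension $p$ meets $Z_j$ in at most $n^r$ points. By \eqref{eq:crofton}, it contains at least $M$ points of $B$ with probability at least $n^{-r}$. So there is $W$, with $\Pi_W$ generically finite on $Z_j$, such that the set $\Omega$ of those $c$ whose fibre contains $M$ points of $B$ has measure at least $n^{-r}N^{-p}$.

By a dimension count, we can choose orthonormal coordinates $\lambda=(\lambda_1,\dots,\lambda_p)$ for $\Pi_W$ in which $\lambda_i$ involves only the $j+i$ variables of smallest weight. Thus $\|\lambda_i\|_w\le Ne^{\bar w_{j+i}}$.

A generic linear form $\chi$ separates the points of almost every fibre. After discarding at most half of $\Omega$, each fibre over $\Omega$ contains $M$ points of $B$ whose $\chi$-values are separated by a fixed positive amount. Inverting Vandermonde matrices, we find $C_0$ such that, for all polynomials $Q_1,\dots,Q_M$,
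\begin{equation}\label{eq:vdm}
\max_l\sup_\Omega|Q_l|\le C_0\sup_B\Big|\sum_{l=1}^M\chi^{l-1}Q_l(\lambda)\Big| .
\end{equation}
The size of $C_0$ will play no role. Lemma \ref{lem:remez} for $\Omega$ gives numbers $u_i'\ge0$ with $\sum u_i'=O(n\log n)$. Set
\[
u_i:=\max\{ai,\ L_i+\log\|G_i\|_w\}\quad(i\le j),\qquad u_{j+i}:=\bar w_{j+i}+\log N+u_i'\quad(i\le p).
\]
Write $\hat G_i$ and $\hat\lambda_i$ for $G_i$ and $\lambda_i$ divided by their norms $\|\cdot\|_w$.

\textbf{Step 2} (division). Let $h=\sum_\beta\hat G^\beta h_\beta$ be a finite sum over $\beta\in\N^j$, with polynomial coefficients $h_\beta$. Let $\beta^0$ be the smallest index occurring in it, in the lexicographic order with $\beta_1$ most significant. We claim that
\begin{equation}\label{eq:division}
\log|h_{\beta^0}(b)|\le\sum_{i\le j}u_i\beta^0_i+\E_b\log|h(Y_0)|\qquad\forall\,b\in B .
\end{equation}
Define $h^{(i)}$ by keeping the terms whose first $i$ exponents agree with those of $\beta^0$, and removing from them the powers of $\hat G_1,\dots,\hat G_i$. So $h^{(0)}=h$ and $h^{(j)}=h_{\beta^0}$. We have $h^{(i-1)}=\hat G_i^{\beta^0_i}\tilde h$, where $\tilde h$ is a polynomial equal to $h^{(i)}$ on $Z_i$. For this step put $Y_j:=b$. Using \eqref{eq:G} and the submartingale property of $\log|\tilde h|$, we get
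\[
\E_b\log|h^{(i-1)}(Y_{i-1})|\ge-u_i\beta^0_i+\E_b\log|\tilde h(Y_i)|=-u_i\beta^0_i+\E_b\log|h^{(i)}(Y_i)| .
\]
Chaining these inequalities gives \eqref{eq:division}.

Let $\mathbb D$ be the polydisc with radii $R'=n^2R$. We have $|h(\zeta)|\le\max\{1,|\zeta|/R'\}^{\deg h}\sup_{\mathbb D}|h|$, and $\E_b|Y_0|^2\le2R^2$. As $\log^+t\le t^2$, it follows that
\begin{equation}\label{eq:tail}
\E_b\log|h(Y_0)|\le\log\sup_{\mathbb D}|h|+2n^{-4}\deg h .
\end{equation}

\textbf{Step 3} (the determinant). For $T>0$, consider the polynomials
\[
\hat G^\beta\,\hat\lambda^\alpha\,\chi^{l-1},\qquad(\beta,\alpha)\in\N^j\times\N^p,\quad\langle u,(\beta,\alpha)\rangle\le T,\quad1\le l\le M .
\]
Their norms are bounded independently of $T$, and their degrees are at most $nT/a+M$. Order them by increasing $\beta$, then by decreasing $\alpha$ in the order of Lemma \ref{lem:remez}, then by increasing $l$.

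Let $h$ be the member with index $(\beta,\alpha,l)$ plus a combination of later ones. Then $\beta$ is the smallest index in Step 2. Moreover $h_\beta=\sum_{l'}\chi^{l'-1}Q_{l'}(\lambda)$, where $Q_l$ has leading term $\hat\lambda^\alpha$. Lemma \ref{lem:remez}, together with \eqref{eq:vdm}, \eqref{eq:division} and \eqref{eq:tail}, gives
\[
\sup_{\mathbb D}|h|\ge c\,e^{-\langle u,(\beta,\alpha)\rangle-\varepsilon T},\qquad\varepsilon=2n^{-3}/a,
\]
with $c>0$ independent of $T$. Since $\log R'=o(\rho)$, Lemma \ref{lem:det} applies and yields
\[
M\le(1+2\varepsilon)^N\ \prod_{i\le N}\frac{\bar w_i}{\bar w_i-\log R'}\ \prod_{i>j}\frac{u_i}{\bar w_i}\ \prod_{i\le j}\frac{u_i}{\bar w_i}.
\]
The first factor is bounded. The second is $e^{O(\log^2n)}$, because $\sum1/\bar w_i=O(\log n)$. The third is $e^{O(\log n)}$, because $\bar w_i\ge aJ$ for $i>j$ and $\sum u_i'=O(n\log n)$. In the last one use $\bar w_i\ge ai$ and \eqref{eq:G}.
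\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
Let $\theta=1/\log n$. For $k=1,\dots,A$, put $\psi_k=\min_{t\le\tau_k}\psi(\zeta_t)$, and let $\ell_k$ be the largest number such that $\Prob(\psi_k\ge\ell_k)\ge\theta^{A-k+1}$. Then
\begin{equation}\label{eq:quantile}
\Prob(\psi_k>\ell_k)\le\theta^{A-k+1}.
\end{equation}
By \eqref{eq:level} and \eqref{eq:radius}, $akJ-o(n)\le\ell_k\le\Lambda$. Passing to a subsequence, we may assume that
\[
\frac{\ell_k}{aJ}\to x_k\in[k,2A],\qquad k=1,\dots,A .
\]
Recall that larger values of $k$ come earlier along the path.

\textbf{Step 1} (many values force large volume). Stop the martingale $P(\zeta_t)$ at $\tau_k$, or earlier if $\psi$ falls below $\ell_k$. On each $Z_j$ we have $\Delta|P|^2\le4|F|^2$, so the increment of the stopped martingale has second moment at most $4e^{-2\ell_k}\E\tau_k$. Let $\mathcal A_k$ be the event
\[
\psi_k\ge\ell_k,\qquad|P(b_k)-P(\zeta_0)|\le Re^{-\ell_k},\qquad|b_k|\le R,\qquad N(1+|x_k^{\rm in}|^2)\le T_k .
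\]
Chebyshev's inequality and \eqref{eq:radius} give $\Prob(\mathcal A_k)\ge\theta^{A-k+1}-O(1/n)$.

Condition on the path up to the start of the long run, and apply Lemma \ref{lem:heat}(1). For every Borel set $B\subset Z_{kJ}$ we get
\[
\Prob(\mathcal A_k,\ b_k\in B)\le CR^2\int\FS\big(B\cap\{|P-P(y)|\le Re^{-\ell_k}\}\big)\,d\sigma(y).
\]
By Fubini's theorem and \eqref{eq:frostman},
\begin{equation}\label{eq:lower}
\Prob(\mathcal A_k,\ b_k\in B)\le e^{-s\ell_k+o(n)}\FS(B).
\end{equation}

\textbf{Step 2} (the later part of the path). Call $k$ a \emph{record} if $\ell_k>\ell_l$ for all $l<k$. Let $k$ be a record. For $l<k$ and $b\in Z_{kJ}$, let $\varphi_l(b)$ be the $\Prob_b$-probability that $\psi>\ell_l$ on all of $[\tau_k,\tau_l]$. If this happens and $\mathcal A_k$ holds, then $\psi_l>\ell_l$. By \eqref{eq:quantile},
\[
\E\big[\varphi_l(b_k)1_{\mathcal A_k}\big]\le\theta^{A-l+1}\le\theta\cdot\theta^{A-k+1}.
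\]
Apply Markov's inequality to this and to \eqref{eq:defect}. On a subevent of $\mathcal A_k$ of probability at least $\theta^A/2$, the point $b=b_k$ satisfies
\begin{equation}\label{eq:good}
\varphi_l(b)\le\sqrt\theta\quad\forall\,l<k,\qquad\sum_{i\le kJ}\E_b\delta_i\le n^{3/2}.
\end{equation}
For such $b$, the set $I(b)=\{i:\E_b\delta_i>n^{3/4}\}$ has at most $n^{3/4}$ elements. There are only $e^{o(n)}$ sets of this size. So for some set $I$, the Borel set $B$ of points satisfying $|b|\le R$, \eqref{eq:good} and $I(b)=I$ has $\Prob(\mathcal A_k,\ b_k\in B)\ge e^{-o(n)}$. By \eqref{eq:lower},
\begin{equation}\label{eq:big}
\FS(B)\ge e^{s\ell_k-o(n)}.
\end{equation}

Call $\{i:(l-1)J<i\le lJ\}$ the $l$-th block. If $i$ is in the $l$-th block and $l<k$, the point $Y_{i-1}$ is reached after $\tau_l$. Stop the supermartingale $\psi\le\Lambda$ at the first time in $[\tau_k,\tau_l]$ at which it is at most $\ell_l$, if there is one. For $b\in B$ this gives
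\[
\E_b\psi(Y_{i-1})\le\ell_l+\Lambda\varphi_l(b)\le\ell_l+o(n).
\]
Now $-\log|g_i(Y_{i-1})|\le\psi(Y_{i-1})+\delta_i$. Hence the hypothesis of Proposition \ref{prop:volume} holds with
\[
L_i=\begin{cases}\ell_l+o(n)&\text{if $i\notin I$ is in the $l$-th block, $l<k$,}\\
\Lambda+o(n)&\text{if $i\notin I$ is in the $k$-th block,}\\
n^2&\text{if }i\in I.\end{cases}
\]

\textbf{Step 3} (a recursive inequality). Take the logarithm of the product in Proposition \ref{prop:volume}. The indices in $I$ contribute $o(n)$. The first block and the $k$-th block contribute at most $\sum_{i\le J}\log(3AJ/i)\le J(1+\log3A)$ each. For $2\le l<k$, the $l$-th block contributes at most $J\log^+\big(\frac{x_l}{l-1}-1\big)+o(n)$. Comparing with \eqref{eq:big}, we obtain
\[
\frac{s\ell_k}{J}\le2(1+\log3A)+\sum_{2\le l<k}\log^+\Big(\frac{x_l}{l-1}-1\Big)+o(1)
\]
for every record $k$. If $k$ is not a record, there is a record $k'<k$ with $\ell_{k'}\ge\ell_k$, so the inequality holds for $k$ as well. In the limit,
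\begin{equation}\label{eq:rec}
as\,x_k\le2(1+\log3A)+\sum_{2\le l<k}\log^+\Big(\frac{x_l}{l-1}-1\Big),\qquad k=1,\dots,A .
\end{equation}
Suppose that $\vartheta:=\kappa_\infty/(as)<1$. Since $\log^+(x-1)\le\kappa_\infty x$, we get
\begin{equation}\label{eq:gronwall}
x_k\le C\log A+\vartheta\sum_{2\le l<k}\frac{x_l}{l-1},
\end{equation}
with $C$ independent of $A$. By induction,
\[
x_A\le C\log A\prod_{2\le l<A}\Big(1+\frac\vartheta{l-1}\Big)\le C'A^\vartheta\log A .
\]
For large $A$ this contradicts $x_A\ge A$. Hence $as\le\kappa_\infty$.

\textbf{Step 4} (degree at most four). Under the additional hypothesis, eliminate $F_1,\dots,F_{m_0}$ from all but $m_0$ of the equations of $Z_j$. These $j-m_0$ equations then have degree at most $1$ in the first $m_0$ variables and at most $d-1$ in all the others. The remaining $m_0$ equations have bidegree at most $(1,d)$. Adding $N-j$ linear equations, the bihomogeneous B\'ezout theorem gives
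\[
\deg Z_j\le\binom N{m_0}d^{m_0}(d-1)^j .
\]
So \eqref{eq:lower} with $B=Z_{kJ}$ yields $as\,x_k\le k\log(d-1)$ for all $k$. For $d=2$ this contradicts $x_k\geq k$, so no $s>0$ is possible.

Let $d\in\{3,4\}$ and suppose that $\vartheta:=\kappa_d/(as)<1$. Then $x_l\le\vartheta dl$, so that $x_l/(l-1)\le d$ for all $l\ge1/(1-\vartheta)$. The function $\log(x-1)/x$ increases on $(1,4]$, hence $\log^+(x-1)\le\kappa_dx$ for $0\le x\le d$. The terms of \eqref{eq:rec} with $l<1/(1-\vartheta)$ have a sum bounded independently of $A$. We obtain \eqref{eq:gronwall} again, and the same contradiction. \qed

\section{Sard properties for infinite-dimensional maps}

\subsection{From widths to coordinates}
The subspaces that realize the widths need not be nested. The next lemma shows that this costs nothing in the exponential rate.

\begin{lemma}\label{lem:box}
Let $K$ be a compact subset of a Banach space $X$, with $\omega(K)<e^{-a}$ for some $a>0$. There is a bounded operator $T:\ell^2\to X$ such that $K\subset T(\mathcal Q)$, where
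\[
\mathcal Q:=\{x\in\ell^2:|x_k|\le\tfrac12e^{-ak}\ \ \forall\,k\}.
\]
\end{lemma}

\begin{proof}
Choose $b>a$ and subspaces $E_n$ with $\dim E_n\le n$ and $\dist(x,E_n)\le Ce^{-bn}$ on $K$, for all $n\ge0$. By John's theorem, $E_n+E_{n-1}$ has a Euclidean norm with $\|v\|\le|v|_n\le\sqrt{2n}\,\|v\|$. Form the Hilbert sum of these spaces with the norms $n|\cdot|_n$. Summation maps it boundedly into $X$. Let $\mathcal H_1\subset X$ be the image, with the quotient Hilbert norm.

For $x\in K$, let $x^n\in E_n$ be a best approximation. Then $x-x^n=\sum_{l>n}(x^l-x^{l-1})$. So $x\in\mathcal H_1$ and $\dist_{\mathcal H_1}(x,E_n)\le C'(n+1)^{3/2}e^{-bn}$. Therefore $K$ is bounded in the Hilbert space $\mathcal H_2\subset\mathcal H_1$ with norm
\[
\|x\|_{\mathcal H_2}^2=\sum_{n\ge0}e^{2an}\dist_{\mathcal H_1}(x,E_n)^2 .
\]
The inclusion $\mathcal H_2\to\mathcal H_1$ is within $e^{-an}$ of an operator of rank at most $n$. Its $k$-th singular value is thus at most $e^{-a(k-1)}$. In the corresponding orthonormal system of $\mathcal H_1$, the points of $K$ have coordinates $O(e^{-ak})$. A rescaling concludes the proof.
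\end{proof}

\subsection{Real-valued functions}

\begin{proposition}\label{prop:scalar}
Let $f\in\mathscr S^1(U)$, and let $K\subset U$ be compact with $\omega(K)<e^{-a}$, $a>0$. Then
\[
\dimH f(\crit(f)\cap K)\le\kappa_\infty/a .
\]
If $X=\R^{m_0}\times X'$ and $f$ is a polynomial of degree at most $1$ in the first factor and at most $d\in\{2,3,4\}$ in the second, the bound holds with $\kappa_d$.
\end{proposition}

\begin{proof}
Composition with a bounded operator preserves the class $\mathscr S^1$, and the preimage of a critical point is critical. By Lemma \ref{lem:box}, it suffices to treat a compact set $\mathcal C\subset\mathcal Q\cap U$ of critical points, with $U\subset\ell^2$. In the product case, apply the lemma in $X'$, put the coordinates of $\R^{m_0}$ first, and rescale.

By compactness, the derivatives of $f$ of order at most $k$ are bounded by some $M_k=e^{o(k^2)}$ on a fixed neighbourhood of $\mathcal C$. Let $\rho=\varepsilon_n\sqrt n$ and $k_n=\lceil2an/\rho\rceil$. Here $\varepsilon_n\ge n^{-1/4}$ tends to zero so slowly that $M_{k_n+1}=e^{o(n)}$. Let $w_k$ and $\gamma$ be as in Theorem \ref{thm:finite}.

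Let $0<s<\dimH f(\mathcal C)$. By Frostman's lemma, $f(\mathcal C)$ carries a probability measure $\sigma_0$ that gives mass $O(t^s)$ to intervals of length $t$. Subdivide the coordinates with $ak<\rho$. This splits $\mathcal C$ into $e^{O(\rho^2)}=e^{o(n)}$ compact pieces, on each of which $x_k$ varies by at most $e^{-w_k}$ for every $k$. Choose a piece $\mathcal C'$ with $\sigma_0(f(\mathcal C'))\ge e^{-o(n)}$, and a point $x^0\in\mathcal C'$.

Let $P(y)$ be the Taylor polynomial of $f$ at $x^0$ of order $k_n$, evaluated at the increment $(e^{-w_1}y_1,\dots,e^{-w_n}y_n,0,\dots)$. Then $\|P\|_w\le3M_{k_n}n^{k_n}=e^{o(n)}$. In the polynomial case $P$ inherits the degree bounds of $f$.

For $x\in\mathcal C'$ set $y(x)=\big(e^{w_k}(x_k-x_k^0)\big)_{k\le n}$, so that $|y(x)|\le\sqrt n$. We have $\|x-x^0\|\le e^{-\rho/2}$, and the coordinates of $x-x^0$ beyond the $n$-th have norm $O(e^{-an})$. Since $D_xf=0$, Taylor's formula gives
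\[
|f(x)-P(y(x))|+|\nabla P(y(x))|\le CM_{k_n+1}\big(e^{-an}+e^{-\rho k_n/2}\big)\le\gamma .
\]
Partition $\R$ into intervals of length $\gamma$. For each interval that meets $f(\mathcal C')$, pick $x\in\mathcal C'$ with $f(x)$ in it, and give the point $y(x)$ the $\sigma_0$-mass of the interval. After normalization this measure satisfies \eqref{eq:frostman}. Theorem \ref{thm:finite} now gives the required bound on $s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
We use two theorems of Marstrand and Mattila on a compact set $S\subset\R^m$, see \cite[Ch.\ 9 and 10]{Mat}. First, almost every orthogonal projection of $S$ onto a $k$-plane has dimension $\min\{k,\dimH S\}$. Second, if $\dimH S>t>m-1$, then for almost every direction some line with that direction meets $S$ in dimension at least $t-(m-1)$.

Fix $a$ with $\kappa<a<\log q$.

\textbf{Step 1} (the case $\nu=m-1$). For $m=1$ this is Proposition \ref{prop:scalar}. For $m\geq2$, cover the unit sphere with finitely many closed caps $\Gamma$ such that $\lambda\cdot v\ge1/2$ for all $\lambda,v\in\Gamma$. Let $S_\Gamma$ be the compact set of values $f(x)$, where $x\in K$ and $\lambda\cdot D_xf=0$ for some $\lambda\in\Gamma$.

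Take a line with direction $v\in\Gamma$. In suitable orthonormal coordinates it is $\{z_l=c_l\ \forall\,l<m\}$. Consider
\[
\mathcal L(\lambda',x):=f_m(x)+\sum_{l<m}\lambda'_l\big(f_l(x)-c_l\big),\qquad(\lambda',x)\in\R^{m-1}\times U .
\]
If $z\in S_\Gamma$ lies on the line, then $z_m$ is a critical value of $\mathcal L$, attained on $\{|\lambda'|\le2\}\times K$. This compact set also has $\omega\le q^{-1}$. By Proposition \ref{prop:scalar}, the line meets $S_\Gamma$ in dimension at most $\kappa/a$. This holds for all lines in an open set of directions, so $\dimH S_\Gamma\le m-1+\kappa/a$.

\textbf{Step 2} (lower rank). For any projection $\Pi:\R^m\to\R^{\nu+1}$ we have $\crit_\nu(f)\subset\crit(\Pi\circ f)$. By Step 1, every such projection of $f(\crit_\nu(f)\cap K)$ has dimension at most $\nu+\kappa/a$, which is less than $\nu+1$. So the set itself has dimension at most $\nu+\kappa/a$. Finally let $a\uparrow\log q$. \qed

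\subsection{Proof of Theorem \ref{thm:B}}
There is a real polynomial $\phi$ of degree $d$ whose critical values are $0,1,\dots,d-2$, see \cite{Kuh} and \cite[Sec.\ 4.3]{LRT}. Set
\[
f_0(x)=\sum_{k\ge1}q^{-dk}\phi(q^kx_k/k),\qquad K_0=\{x:\phi'(q^kx_k/k)=0\ \ \forall\,k\}.
\]
For each $l\le d$, the coefficients of $x_k^l$ are summable in $k$. So the series and its derivatives converge uniformly on bounded sets, and $f_0\in\mathscr P_d^1(\ell^2)$. The set $K_0$ is compact, consists of critical points, and has $\Omega_n(K_0)=O(nq^{-n})$. Its image is
\[
\Big\{\sum_{k\ge1}q^{-dk}c_k:\ c_k\in\{0,\dots,d-2\}\Big\}.
\]
This is an interval if $q^d\le d-1$. Otherwise it is a self-similar Cantor set of dimension $\log(d-1)/(d\log q)$. Take $f(x',x)=(x',f_0(x),0,\dots,0)$ on $\R^\nu\times\ell^2$, and $K=[0,1]^\nu\times K_0$. \qed

\section{Quadratic maps}

In this section we prove Theorem \ref{thm:D}. Note that a bounded quadratic map belongs to $\mathscr P^m_2(H)$ exactly when its Hessians are compact operators.

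\subsection{One and two equations}
Since its Hessians are compact, $f$ factors through the orthogonal projection on a separable subspace. So we may assume that $H$ is separable. Let $Q$ be the quadratic part of $f$. If $\lambda\cdot D_xf=0$, then
\begin{equation}\label{eq:quad}
\lambda\cdot\big(f(y)-f(x)\big)=\lambda\cdot Q(y-x)\qquad\forall\,y\in H .
\end{equation}
For $m=1$, exchanging the roles of two critical points shows that there is at most one critical value.

Let $m=2$. By symmetry, it suffices to treat critical points with a covector $\lambda=(1,t)$, $|t|\le1$. Fix $c\in\R$. Let $x,y$ be two such points, with parameters $t,t'$, and with $f_2(x)=f_2(y)=c$. Writing \eqref{eq:quad} at both points and subtracting, we get
\[
2\big(f_1(y)-f_1(x)\big)=(t-t')\,Q_2(y-x).
\]
So on the critical points with $f_2=c$, the value of $f_1$ is a function $h(t)$ of the parameter alone.

Cover $H$ with countably many closed balls of diameter $\varepsilon$. The parameters of these critical points in a given ball form a Suslin set, which is measurable. On it $h$ is $\varepsilon^2\|Q_2\|$-Lipschitz. After making these subsets of $[-1,1]$ disjoint, we see that the range of $h$ has measure at most $2\varepsilon^2\|Q_2\|$. Hence it is null. The set of critical values is also Suslin, and Fubini's theorem concludes the proof.

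\subsection{A function with many tangent planes}
For $m=3$, the critical values will be the tangent planes of a function of the covector. The function is built in the spirit of Whitney's example \cite{Whi}. We make it periodic at each scale, in order to control its Fourier coefficients.

\begin{lemma}\label{lem:whitney}
There is a function on $\R^2$ of the form
\[
g(t)=c_0+\operatorname{Re}\sum_{j\ge1}c_je^{i\xi_j\cdot t},\qquad|\xi_j|\ge1,\qquad\sum_j|c_j||\xi_j|<\infty,
\]
such that $\{(g(t)-t\cdot\nabla g(t),\nabla g(t)):t\in[0,1]^2\}$ contains $[-8,8]\times[0,1]^2$.
\end{lemma}

\begin{proof}
Consider the $10^4$ squares $(v+[0,1]^2)/200$, with $v\in\{0,2,\dots,198\}^2$. They are disjoint modulo $\mathbb Z^2$. Order them along a snake, so that consecutive corners $v/200$ differ by $1/100$ in one coordinate. Choose four disjoint runs of $1801$ consecutive squares, labelled by $\epsilon\in\{0,1\}^2$.

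Let $\phi$ be a smooth $\mathbb Z^2$-periodic function that is affine near each of these squares, as follows. In the run $\epsilon$ its gradient is $\epsilon/2$, and its values at the successive corners are $-8,-8+\frac1{100},\dots,10$. Put
\[
g(t)=\sum_{k\ge0}400^{-k}\phi(200^kt).
\]
Expanding $\phi$ in Fourier series shows that $g$ has the stated form.

Let $\mathcal F$ be the set of affine functions $\ell(t)=z+p\cdot t$ with $|z|\le8$ and $p\in[0,1]^2$. Given $\ell\in\mathcal F$, choose $\epsilon$ with $2p-\epsilon\in[0,1]^2$. Along the corners of the run $\epsilon$, the difference $\ell-\phi$ starts non-negative, ends non-positive, and moves in steps of size at most $1/50$. So $|\ell-\phi|\le1/50$ at some corner $v/200$. The affine function equal to $400(\ell-\phi)((v+t)/200)$ on $[0,1]^2$ is then again in $\mathcal F$.

Iterating, we obtain functions $\ell=\ell_0,\ell_1,\dots$ in $\mathcal F$ and vectors $v_0,v_1,\dots$ Define $t_k\in[0,1]^2$ by $t_k=(v_k+t_{k+1})/200$. Then $t_k\equiv200^kt_0$ modulo $\mathbb Z^2$, and
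\[
\ell_k(t_k)=\phi(t_k)+\tfrac1{400}\ell_{k+1}(t_{k+1}),\qquad\nabla\ell_k=\nabla\phi(t_k)+\tfrac12\nabla\ell_{k+1}.
\]
Summing, $\ell(t_0)=g(t_0)$ and $\nabla\ell=\nabla g(t_0)$, as required.
\end{proof}

\subsection{The counterexample}
We realize each exponential in Lemma \ref{lem:whitney} as the critical value of a quadratic function, using a linear differential equation and its adjoint. Fix $c\in\C\setminus\{0\}$ and $\xi\in\R^2$ with $|\xi|\ge1$. Consider pairs of complex-valued functions $w\in W^{1,2}(0,1)$, $v\in L^2(0,1)$ with $w(0)=0$. They form a real Hilbert space with the norm
\[
\|(w,v)\|^2=|c||\xi|\int_0^1\big(|w|^2+|\xi|^{-2}|w'|^2+|v|^2\big).
\]
For $t\in\R^2$ and $\tau=\xi\cdot t$, set
\[
\Phi(w,v;t)=\operatorname{Re}\Big[c\Big(1+w(1)+\int_0^1v\,\big(i\tau(1+w)-w'\big)\Big)\Big].
\]
This function is affine in $t$, and its three coefficients are polynomials of degree two in $(w,v)$. By Cauchy--Schwarz, their quadratic parts have norm at most $1$, and their linear parts have norm $O(\sqrt{|c||\xi|})$. Their constant terms are at most $|c|$.

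An integration by parts shows that
\[
w(u)=e^{i\tau u}-1,\qquad v(u)=e^{i\tau(1-u)}
\]
is a critical point of $\Phi(\cdot\,;t)$. At this point $\Phi=\operatorname{Re}(ce^{i\tau})$ and $\nabla_t\Phi=\operatorname{Re}(ic\,e^{i\tau})\,\xi$. The point depends continuously on $t$, and its squared norm is $O(|c||\xi|)$ for $t\in[0,1]^2$.

Now take the Hilbert sum $H$ of these spaces over the non-zero terms $(c_j,\xi_j)$ of $g$. Since $\sum|c_j||\xi_j|<\infty$, the identity
\[
c_0+\sum_j\Phi_j(w_j,v_j;t)=f_0(x)+t_1f_1(x)+t_2f_2(x)
\]
defines a bounded quadratic map $f=(f_0,f_1,f_2):H\to\R^3$. For the same reason, the critical points above form a continuous map $t\mapsto x(t)$ from $[0,1]^2$ to $H$. By construction,
\[
(1,t)\cdot D_{x(t)}f=0,\qquad f(x(t))=\big(g(t)-t\cdot\nabla g(t),\ \nabla g(t)\big).
\]
So $K'=x([0,1]^2)$ is a compact set of critical points, and $f(K')\supset[-8,8]\times[0,1]^2$.

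It remains to make the Hessians compact. Identify $H$ with $\ell^2$. Since $K'$ is compact, there are positive numbers $\alpha_k\uparrow\infty$ such that $\sum\alpha_k^2x_k^2$ converges uniformly on $K'$. The diagonal operator $T$ with entries $1/\alpha_k$ is compact, and $K=T^{-1}(K')$ is a compact set with $T(K)=K'$. Thus $f\circ T\in\mathscr P_2^3(\ell^2)$, the points of $K$ are critical for it, and the image of $K$ has non-empty interior. For $m>3$, take the product with the identity of $\R^{m-3}$. This completes the proof of Theorem \ref{thm:D}. \qed

\begin{thebibliography}{LRT26}

\bibitem[BP89]{BP} E. Bombieri and J. Pila, The number of integral points on arcs and ovals, \emph{Duke Math. J.} 59 (1989), 337--357.

\bibitem[CLY84]{CLY} S.-Y. Cheng, P. Li and S.-T. Yau, Heat equations on minimal submanifolds and their applications, \emph{Amer. J. Math.} 106 (1984), 1033--1065.

\bibitem[Kuh69]{Kuh} H. Kuhn, Interpolation vorgeschriebener Extremwerte, \emph{J. Reine Angew. Math.} 238 (1969), 24--31.

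\bibitem[Kup65]{Kup} I. Kupka, Counterexample to the Morse--Sard theorem in the case of infinite-dimensional manifolds, \emph{Proc. Amer. Math. Soc.} 16 (1965), 954--957.

\bibitem[Lau91]{Lau} M. Laurent, Sur quelques r\'esultats r\'ecents de transcendance, \emph{Ast\'erisque} 198--200 (1991), 209--230.

\bibitem[LRT24]{LRT} A. Lerario, L. Rizzi and D. Tiberio, Sard properties for polynomial maps in infinite dimension, arXiv:2407.02296, to appear in \emph{J. Eur. Math. Soc.}

\bibitem[LRT26]{LRT2} A. Lerario, L. Rizzi and D. Tiberio, A sub-Riemannian endpoint map with no regular values, arXiv:2609.05991.

\bibitem[Mat95]{Mat} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge University Press, 1995.

\bibitem[Sma65]{Sma} S. Smale, An infinite dimensional version of Sard's theorem, \emph{Amer. J. Math.} 87 (1965), 861--866.

\bibitem[WZ26]{WZ} B. Wang and I. Zelenko, An equiregular counterexample to the Sard conjecture for sub-Riemannian endpoint maps, arXiv:2610.24080.

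\bibitem[Whi35]{Whi} H. Whitney, A function not constant on a connected set of critical points, \emph{Duke Math. J.} 1 (1935), 514--517.

\bibitem[WN14]{WN} D. Witt Nystr\"om, Transforming metrics on a line bundle to the Okounkov body, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 47 (2014), 1111--1161.

\bibitem[Yom88]{Yom} Y. Yomdin, Approximational complexity of functions, in \emph{Geometric aspects of functional analysis (1986/87)}, Lecture Notes in Math. 1317, Springer, 1988, 21--43.

\bibitem[YC04]{YC} Y. Yomdin and G. Comte, \emph{Tame geometry with application in smooth analysis}, Lecture Notes in Math. 1834, Springer, 2004.

\bibitem[Zah75]{Zak} V. P. Zaharjuta, Transfinite diameter, \v Ceby\v sev constants and capacity for a compactum in $\C^n$, \emph{Mat. Sb.} 96 (1975), 374--389.

\end{thebibliography}

\end{document}
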